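# Connected Cayley configuration spaces do not characterize $d$-realizable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix the lengths of some edges of a graph $H$, and consider the set of lengths that the remaining edges can attain in $\mathbb R^d$. In 2008 Sitharam and Gao conjectured that all these *Cayley configuration spaces* are connected exactly when $H$ is $d$-realizable. They proved this for $d\le 3$. We show that the conjecture is false in every sufficiently large dimension. We construct graphs that are not $d$-realizable although each of their nonempty Cayley configuration spaces is contractible, both for prescribed distances and for prescribed distance intervals. Thus connectedness and convexity define different minor-closed classes of graphs. In the positive direction, we prove the conjecture in all dimensions for graphs having two vertices adjacent to all other vertices. The construction combines zero forcing, unique continuation for a weighted triangular lattice, and decompositions of complete graphs.

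## 1 Introduction

Let $G=(V,E)$ be a finite simple graph, and let $\delta$ assign to each edge a nonnegative number or a compact interval of such numbers. A *realization* of $(G,\delta)$ in $\mathbb R^d$ is a map $p:V\to\mathbb R^d$ whose edge lengths obey $\delta$. For a set $F$ of non-edges, the *Cayley configuration space* is
$$\Phi^d_F(G,\delta)=\bigl\{(\|p(u)-p(v)\|)_{uv\in F}\ :\ p\text{ realizes }(G,\delta)\text{ in }\mathbb R^d\bigr\}.$$
Squaring all coordinates gives the *squared* space, which is homeomorphic to it.

The *inherent spaces* of a graph $H$ are the spaces $\Phi^d_F((V(H),E),\delta)$, for all partitions $E\cup F$ of its edges and all $\delta$. We call $H$ *Cayley-connected in dimension $d$* if all of these are connected, counting the empty set as connected. In the terminology of Sitharam and Gao [13], $H$ always admits universally inherent connected Cayley configuration spaces.

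A graph is *$d$-realizable*, or *$d$-flattenable*, if any edge lengths that it attains in some Euclidean space are also attained in $\mathbb R^d$ [3]. The squared inherent spaces of such a graph are convex, and hence connected [13]. The first conjecture of [13] asserts the converse, for convexity and for connectedness. Sitharam and Willoughby [14] proved it for convexity. This paper concerns the remaining assertion.

> **Conjecture (Sitharam and Gao [13, Conjecture 6.1]).** For every $d$, a graph that is Cayley-connected in dimension $d$ is $d$-realizable.

**Note.** No genericity is assumed, and edges of length zero are allowed.

### 1.1 Organization

Section 2 explains what is at stake in the conjecture. Section 3 lists the results, and Section 4 compares them with earlier work. Section 5 contains the statements and proofs. Section 6 collects open problems.

## 2 Motivation

Convexity and connectedness are the two geometric measures of efficiency studied in [13]. A convex space can be sampled by convex programming, and a connected one can at least be explored by continuous moves. For the inherent spaces of a graph, the two requirements coincide when $d\le3$.

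The known proof of this runs through a list of graphs. The forbidden minors for $d$-realizability are $K_3$ for $d=1$, $K_4$ for $d=2$, and $K_5$ and $K_{2,2,2}$ for $d=3$ [2, 3]. In each of them one can fix all lengths but one so that the last edge attains exactly two values. No list is known for $d\ge 4$. The conjecture would replace the list by a principle: every obstruction to flattening shows itself as a disconnected set of lengths.

We exhibit obstructions of another kind. In our examples, some vectors of edge lengths are attainable in $\mathbb R^{d+1}$ but not in $\mathbb R^d$. The missing region never separates a coordinate section of the attainable set, and it never creates a hole in one.

## 3 Questions and Contributions

### 3.1 Question 1: Does connectedness imply $d$-realizability?

1. Theorem 5.4 shows that it does not, for all sufficiently large $d$. The nonempty inherent spaces of our examples are contractible. So no condition on the homotopy types of the individual inherent spaces characterizes $d$-realizability.

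### 3.2 Question 2: Does every forbidden minor have an edge with a gap in its lengths?

2. Corollary 5.12 shows that, for the same $d$, some forbidden minor for $d$-realizability has no such edge. Whichever edge is freed, and however the other lengths are fixed, its attainable lengths form an interval.

### 3.3 Question 3: For which graphs does connectedness suffice?

3. Theorem 5.13 proves the conjecture in every dimension for graphs with two vertices adjacent to all others.

## 4 Novelty and Related Work

- Sitharam and Gao [13] proved their conjecture for $d\le3$. The proof for convexity in [14] takes $E=\emptyset$. That space is a cone, so it says nothing about connectedness. To our knowledge, the conjecture on connectedness had not been decided in any dimension $d\ge4$.

- Sims and Sitharam [12] characterized, for $d\le3$, the non-edges whose attainable lengths always form an interval, and conjectured the same criterion for all $d$. That criterion predicts a gap at every edge of every forbidden minor. Corollary 5.12 gives a forbidden minor with a gap at none.

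- Our certificate against $d$-realizability is standard. It is a positive semidefinite stress matrix, as in Connelly [5], with the Strong Arnold Property, as in Colin de Verdière [4]. The connections between these notions and realizability are developed in [6, 9, 10]. We include the short argument that we need.

- The forcing rule below is the zero forcing rule of [1]. Response matrices, harmonic continuation, and networks in which every edge is essential are familiar from the inverse problem for electrical networks [7]. Triangular grids appear in [4]. The new ingredient is a network in which every edge is essential for a block of the response matrix, while all these blocks vanish simultaneously and transversally.

## 5 Theorems

### 5.1 Basics

A *tree decomposition* of a graph is a tree of vertex sets, called bags, such that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. A symmetric matrix is *supported on* a graph if its off-diagonal entries vanish at all non-edges.

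**Fact 5.1** ([3, 13]). *A graph with a tree decomposition whose bags have at most $d+1$ vertices is $d$-realizable. The squared inherent spaces in dimension $d$ of a $d$-realizable graph are convex.*

For the first assertion, realize each bag in $\mathbb R^d$ and glue along the tree. The second follows from the convexity of the cone of squared Euclidean distance matrices [11].

**Fact 5.2.** *Suppose $G\cup F$ is connected and $d$-realizable, and let $e$ be a non-edge of it. If every fibre of the projection $\Phi^d_{F\cup\{e\}}(G,\delta)\to\Phi^d_F(G,\delta)$ is an interval, then $\Phi^d_{F\cup\{e\}}(G,\delta)$ is empty or contractible.*

*Proof.* Since $G\cup F$ is connected, bounding its edge lengths confines its realizations, modulo translation, to a compact set. So both spaces are closed semialgebraic sets and the projection is a proper surjection. The base, if nonempty, is contractible by Fact 5.1. A closed surjection with connected base and connected fibres has connected total space.

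Smale's mapping theorem [15] says that a proper surjection between connected, locally compact, locally contractible, separable metric spaces, with contractible and locally contractible fibres, induces isomorphisms of homotopy groups. Semialgebraic sets are triangulable, so the total space is contractible. ∎

We also use the one-colour, undirected case of a theorem of Lamken and Wilson.

**Fact 5.3** ([8, Theorem 1.2]). *Let $\mathcal G$ be a finite family of simple graphs, each with at least one edge. Suppose that their numbers of edges have greatest common divisor $1$, and that the degrees of all their vertices have greatest common divisor $1$. Then, for all sufficiently large $k$, the edges of $K_k$ can be partitioned into copies of members of $\mathcal G$.*

### 5.2 Graphs with contractible Cayley configuration spaces that are not $d$-realizable

**Theorem 5.4.** *There is $d_0$ such that for every $d\ge d_0$ there is a graph $H$ with the following properties.*

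1. *$H$ is not $d$-realizable.*
2. *For every partition $E\cup F$ of the edges of $H$, and every assignment $\delta$ of distances or distance intervals to $E$, the space $\Phi^d_F((V(H),E),\delta)$ is empty or contractible.*

*Structure of Proof.* We attach many copies of one fixed gadget to a set of $d+2$ terminals, in a pattern provided by Lemma 5.5. The gadget has two properties, defined next. The first is combinatorial and gives assertion 2 (Lemma 5.6). The second is algebraic and gives assertion 1 (Lemma 5.7). Lemmas 5.8–5.11 construct a gadget with both.

A *gadget* is a graph $C$ whose vertices are divided into an *interior* $U$ and an independent set $T_C$ of at least three *terminals*. We require that $C[U]$ be 2-edge-connected and that every terminal have a neighbour. Some pairs of terminals are declared *private*.

The gadget is **forcing** if for each edge $e$ there are disjoint sets $I,J\subseteq T_C$ and a sequence
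$$S_0=I,\qquad S_i=(S_{i-1}\setminus\{u_i\})\cup\{v_i\}\quad(1\le i\le r)$$
such that:

- $|J|=2$, and every pair with one member in $I$ and one in $J$ is private;
- $u_i\in S_{i-1}$, $v_i\in U$, and $v_i$ is the unique neighbour of $u_i$ in $(U\cup I\cup J)\setminus(S_0\cup\dots\cup S_{i-1})$;
- $e=u_rv_r$.

We say that $u_i$ *forces* $v_i$. The terminals outside $I\cup J$ play no part in this rule.

The gadget is **cancelling** if there are a positive definite $U\times U$ matrix $\Omega$ supported on $C[U]$ and a $U\times T_C$ matrix $W$ vanishing at non-edges with the following properties. Write $\Lambda=W^{\mathsf T}\Omega^{-1}W$ for the *response matrix*.

- **(C1)** $\Lambda$ vanishes at all private pairs, and $\Lambda_{\tau_1\tau_2}\neq0$ for some two distinct terminals $\tau_1,\tau_2$. We call these the *distinguished pair*.
- **(C2)** As $\Omega$ varies among matrices supported on $C[U]$, the vector of private entries of $\Lambda$ has surjective differential at $\Omega$.
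- **(C3)** $\Omega^{-1}W$ has no zero row.

#### 5.2.1 Placing the gadgets

Fix a forcing and cancelling gadget $C$. A *placement* in a set $T$ is an injection $T_C\to T$. It *covers* the pairs contained in its image. A finite indexed family of placements is *admissible* if each covered pair is of one of two kinds:

- *private*: it is covered by exactly one placement, and is the image of a private pair;
- *shared*: it is never the image of a private pair, and it is the image of the distinguished pair under at least two placements.

**Lemma 5.5.** *Every sufficiently large finite set has an admissible family covering all its pairs.*

*Proof.* We first build an admissible family that need not cover every pair. Take a graph $Q$ with at least one edge, and injections $\iota_0,\dots,\iota_{N-1}:T_C\to V(Q)$, such that:

- each $\iota_s$ maps private pairs to non-edges and all other pairs to edges;
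- each edge of $Q$ is the image of the distinguished pair for at least two indices $s$.

A large random graph with edge probability $1/2$ will do. A given edge has linearly many disjoint candidate extensions, and these succeed independently with a fixed positive probability. So with high probability every edge extends. We list each resulting injection twice.

For $c\in\mathbb Z_N^{E(Q)}$, let $s(c)\in\mathbb Z_N$ be the sum of its coordinates. Associate with $c$ the placement
$$\tau\longmapsto\bigl(q,\ c\text{ restricted to the edges not incident with }q\bigr),\qquad q=\iota_{s(c)}(\tau).$$
Consider a covered pair with first coordinates $q,q'$. If $qq'$ is a non-edge, the pair determines $c$ and is private. If $qq'$ is an edge, the pair determines all of $c$ except the coordinate $qq'$. Varying that coordinate gives every value of $s(c)$, so the pair is shared. The family is therefore admissible.

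Let $\Gamma$ be its graph of covered pairs. Two disjoint copies of the family, identified along one shared pair, form another admissible family, with graph $\Gamma'$. If $\Gamma$ has $a$ edges, then $\Gamma'$ has $2a-1$. If an identified vertex has degree $b$ in $\Gamma$, it has degree $2b-1$ in $\Gamma'$. By Fact 5.3, every large complete graph decomposes into copies of $\Gamma$ and $\Gamma'$. The union of the corresponding families is admissible and covers every pair. ∎

Let $d>|V(C)|$ be large enough that Lemma 5.5 applies to a set $T$ of size $d+2$. Define $H$ by attaching to $T$ one copy of $C$ for each placement, with pairwise disjoint interiors.

For each edge $e$, the graph $H-e$ is connected. Indeed, choose a terminal outside the copy containing $e$. Every other terminal is joined to it through some other copy. The interior of the copy containing $e$ remains connected and attached to a terminal.

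#### 5.2.2 Forcing gives contractible spaces

**Lemma 5.6.** *Every nonempty inherent space of $H$ in dimension $d$ is contractible.*

*Proof.* Let $e$ be an edge of $H$, and write $C$ for the copy containing it. Take $I,J,S_0,\dots,S_r$ as in the definition of forcing. Put $u=u_r$, $v=v_r$ and $R=T\setminus(I\cup J)$. Then $|R\cup S_i|=d$ for all $i$.

*A tree decomposition of $H-e$.* Let $Z=(R\cup S_{r-1})\setminus\{u\}$, so that $|Z|=d-1$. Arrange the following bags in a path, in the order shown:
$$X_0=R\cup I,\qquad X_i=R\cup S_{i-1}\cup S_i\ \ (1\le i<r),\qquad Y=Z\cup J,\qquad Y'=V(C)\setminus\{u_1,\dots,u_r\}.$$
Pairs between $I$ and $J$ are private, so no other copy of the gadget meets both sets. Make the vertex set of each other copy a leaf bag. Attach it to $X_0$ if it misses $J$, and to $Y$ otherwise.

The bags containing any given vertex form a subtree. An edge of $C$ that misses all the $u_i$ lies in $Y'$. For any other edge of $C$, take the least $i$ such that $u_i$ is an endpoint. By the forcing rule, its other endpoint lies in $R\cup S_{i-1}\cup\{v_i\}$. So the edge lies in $X_i$ if $i<r$. If $i=r$, it lies in $X_{r-1}$ or equals $e$.

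This is therefore a tree decomposition of $H-e$, and its bags have at most $d+1$ vertices. Let $\widehat H\supseteq H-e$ be the graph obtained by making every bag a clique. By Fact 5.1, both $\widehat H$ and $H-e$ are $d$-realizable. No bag contains both $u$ and $v$.

*The length of $e$ when the lengths of $\widehat H$ are fixed.* Fix realizable lengths on $\widehat H$. The clique $Y$ is determined up to isometry, so fix its position in $\mathbb R^d$.

The vertex $u$ has prescribed distances to all of $Z$. The bags on the side of $X_{r-1}$ meet the remaining bags only in $Z$. So the possible positions of $u$ form exactly one orbit of the group of isometries fixing $Z$ pointwise. The affine span of $Z$ has codimension at least two. This orbit is therefore a point or a sphere of positive dimension, and it is connected.

Similarly, the possible positions of $v$ form one orbit of the isometries fixing $Y\cap Y'$ pointwise. It is connected because $|Y\cap Y'|\le d-1$. The two positions can be chosen independently, so the attainable lengths of $e$ form an interval.

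*Conclusion.* Now fix only the lengths of $H-e$. Apply Fact 5.2, with the added edges of $\widehat H$ as parameters, and project onto the coordinate $e$. It follows that the attainable lengths of $e$ still form an interval.

Finally, let $E\cup F$ be any partition of the edges of $H$. The case $F=\emptyset$ is trivial. Otherwise choose $e\in F$ and apply Fact 5.2 again, with parameters $F\setminus\{e\}$. Its hypotheses hold because $H-e$ is connected and $d$-realizable, and the fibres are the intervals just found. ∎

#### 5.2.3 Cancellation prevents flattening

**Lemma 5.7.** *$H$ is not $d$-realizable.*

*Proof.* We construct a stress matrix and read off edge lengths from its kernel.

*Cancelling the shared entries.* Give the copy with placement $c$ the matrices $\Omega$ and $WD_c$, where $D_c$ is diagonal and is chosen as follows. For each shared pair $\pi$, select two placements that map the distinguished pair onto $\pi$. In the first, let the entries of $D_c$ at $\tau_1,\tau_2$ be $1,\theta_\pi$. In the second, let them be $1,-1$. No placement is selected for two different pairs. Let all remaining diagonal entries of all the $D_c$ equal $\varepsilon$.

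These blocks assemble into a positive definite matrix $\Omega_H$ on $V(H)\setminus T$ and a matrix $W_H$ with columns indexed by $T$. The matrix $\Lambda_H=W_H^{\mathsf T}\Omega_H^{-1}W_H$ is the sum of the matrices $D_c\Lambda D_c$, each placed on its own terminals. Its private entries vanish. Its entry at a shared pair $\pi$ is
$$\Lambda_{\tau_1\tau_2}(\theta_\pi-1)+\varepsilon\cdot(\text{a polynomial in }\theta\text{ and }\varepsilon).$$
By the implicit function theorem, for small $\varepsilon\neq0$ there is $\theta$ near $(1,\dots,1)$ at which all shared entries vanish and their Jacobian in $\theta$ is invertible. Fix such values. Then every $D_c$ is invertible and $\Lambda_H$ is diagonal.

Define
$$M=\begin{pmatrix}\Lambda_H&W_H^{\mathsf T}\\ W_H&\Omega_H\end{pmatrix},\qquad \Psi=\begin{pmatrix}\mathrm{Id}\\-\Omega_H^{-1}W_H\end{pmatrix}.$$
The matrix $M$ is supported on $H$, and its Schur complement on $T$ is zero. So $M$ is positive semidefinite, and the $d+2$ columns of $\Psi$ are a basis of its kernel.

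*The Strong Arnold Property.* The differential at $M$ of the Schur complement on $T$ is $\dot M\mapsto\Psi^{\mathsf T}\dot M\Psi$. It maps the matrices supported on $H$ onto all symmetric $T\times T$ matrices. To see this, prescribe the entries in three steps:

1. Vary the blocks $\Omega$ to prescribe the private entries. This is possible by (C2), since each private pair lies in a single copy.
2. Vary $\theta$ to correct the shared entries. This leaves the private entries unchanged.
3. Vary the diagonal of $M$ on $T$ to correct the diagonal entries.

Consequently:

> $(*)$ If a symmetric matrix $X$ satisfies $MX=0$ and vanishes on the diagonal and on the edges of $H$, then $X=0$.

Indeed, $X=\Psi A\Psi^{\mathsf T}$ for a symmetric matrix $A$, and $A$ is orthogonal to every $\Psi^{\mathsf T}\dot M\Psi$.

*The edge lengths.* By (C3), $\Psi$ has no zero row, so some vector in $\ker M$ has no zero entry. Multiply $M$ on both sides by the corresponding diagonal matrix. This preserves its support, semidefiniteness, rank and property $(*)$, and now $M\mathbf 1=0$.

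Extend $\mathbf 1$ to a basis of $\ker M$. Use the other $d+1$ basis vectors as the coordinates of a map $p:V(H)\to\mathbb R^{d+1}$. Its image affinely spans $\mathbb R^{d+1}$.

Suppose $q:V(H)\to\mathbb R^d$ has the same edge lengths as $p$. Its coordinate vectors $q_1,\dots,q_d$ satisfy
$$\sum_i q_i^{\mathsf T}Mq_i=-\sum_{uv\in E(H)}M_{uv}\|q(u)-q(v)\|^2=-\sum_{uv\in E(H)}M_{uv}\|p(u)-p(v)\|^2=0.$$
So they lie in $\ker M$, and $q=Bp+b$ for a linear map $B:\mathbb R^{d+1}\to\mathbb R^d$ and a vector $b$.

The quadratic form $\rho(x)=\|x\|^2-\|Bx\|^2$ is nonzero, since $B$ has a kernel. Put $X_{uv}=\rho(p(u)-p(v))$. Then $X\neq0$, and $X$ vanishes on the diagonal and on the edges of $H$. Any two columns of $X$ differ by an affine function of $p$, which $M$ annihilates. Hence, for all $u$ and $v$,
$$(MX)_{uv}=(MX)_{uu}=\sum_w M_{uw}X_{wu}=0.$$
This contradicts $(*)$. ∎

#### 5.2.4 A gadget that is both forcing and cancelling

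Each private pair imposes one equation on $\Omega$, so we need few private pairs to account for many edges. We use large patches of a lattice, in which a set comparable in size to the boundary forces the whole patch. The constants are not optimized.

**The interior.** Let $U=\mathbb Z_{4000}\times\mathbb Z_{120}$. The vertex $(x,y)$ lies in *column* $x$ and *row* $y$. Join $u$ to $u\pm\xi$ for each
$$\xi\in\Xi=\{(1,0),\,(0,1),\,(1,-1)\}.$$
This is a triangular lattice on a torus. Partition it into eight *patches*
$$P=[1000a,\,1000a+999]\times[60b,\,60b+59],\qquad 0\le a\le3,\quad 0\le b\le1.$$
Let $\overline P$ consist of $P$ and its neighbours. For $\xi\in\Xi$ put
$$S(P,\xi)=\overline P\setminus(P+\xi).$$

Near a patch we regard coordinates as integers. The six vectors in $\pm\Xi$ are the vertices of a convex hexagon. So there is a linear function $\varphi_\xi$ whose maximum on $\{0\}\cup\pm\Xi$ is attained only at $\xi$. Order $P$ by increasing $\varphi_\xi$, breaking ties arbitrarily. Then:

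> $(**)$ Let $u\in P$, and let $w\ne u+\xi$ be $u$ or a lattice neighbour of $u$. Then $w\in S(P,\xi)$, or $w=u'+\xi$ for some $u'\in P$ preceding $u$.

**The target rows.** Call the 48 rows $2,4,\dots,48$ and $62,64,\dots,108$ *target rows*. Distribute them among the 24 pairs $(P,\xi)$, two to each, so that no pair receives a row meeting its patch. If $t$ is assigned to $(P,\xi)$, then the rows $t-1,t,t+1$ miss $\overline P$.

For such a row $t$, with $P$ starting at column $1000a$, put $x_t=1000a+2500$. Define two *anchors* and four *marks*:
$$z_t=(0,t),\qquad z'_t=(2000,t),\qquad m_{t,i}=(x_t+2i-1,\ t+1)\quad(1\le i\le4).$$
Let $A_t=S(P,\xi)\cup\{m_{t,1},\dots,m_{t,4}\}$.

**The terminals.** For each target row $t$, add a terminal $j_t$ adjacent to $z_t$ and $z_t'$. For each vertex $u$ that is an anchor or lies in some $A_t$, add one terminal $s(u)$ adjacent only to $u$. The private pairs are, for each target row $t$:

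- *type 1:* $\{s(u),j_t\}$ for $u\in A_t$;
- *type 2:* $\{s(z_t),s(m_{t,i})\}$ for $i=1,2$, and $\{s(z'_t),s(m_{t,i})\}$ for $i=3,4$.

This defines the gadget $C$.

**Lemma 5.8.** *$C$ is forcing.*

*Proof.* Each terminal $s(u)$ belongs to at least two private pairs. For its edge, take $I=\{s(u)\}$, let $J$ consist of two of its private partners, and let $s(u)$ force $u$.

For the edge $j_tz_t'$, take $I=\{j_t,s(z_t)\}$ and $J=\{s(m_{t,1}),s(m_{t,2})\}$. First $s(z_t)$ forces $z_t$, and then $j_t$ forces $z_t'$. The edge $j_tz_t$ is treated in the same way, using $s(z_t')$ and the other two marks.

Every remaining edge joins $u$ to $u+\xi$, for some patch $P$, some $u\in P$ and some $\xi\in\Xi$. Take $I=\{s(w):w\in S(P,\xi)\}$ and $J=\{j_t,j_{t'}\}$, where $t,t'$ are the rows assigned to $(P,\xi)$. First each $s(w)\in I$ forces $w$. No vertex of $P$ has a neighbour in $J$. So by $(**)$, the vertices $w\in P$ can force $w+\xi$ in order. Stop when $u$ has done so. ∎

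**The weights.** Write $e_u$ for the indicator of a vertex and $\mathbf 1_t$ for the indicator of row $t$. Let $W$ have entry $1$ at every edge between a terminal and the interior. For $g:U\to\mathbb R$, put $Dg(x,y)=g(x+1,y)-g(x,y)$. Define the symmetric matrix $\Omega$ by
$$g^{\mathsf T}\Omega g=\sum_{x,y}Dg(x,y)^2+\sum_y\bigl(g(0,y)^2+g(2000,y)^2\bigr)+2\kappa\sum_{x,y}\beta(x,y)\,g(x,y+1)\,Dg(x,y).$$
Here $\kappa\neq0$ is small, and $\beta$ is *allowed*: it is nowhere zero, and it equals $1$ except possibly at the points $(x,t)$ with $t$ a target row and $x_t-1\le x\le x_t+9$.

The matrix $\Omega$ is supported on the lattice and is nonzero at every lattice edge. At $\kappa=0$ it would be block diagonal, with the same positive definite block $L$ for each row. So $\Omega$ is positive definite for bounded $\beta$ and small $\kappa$.

For a target row $t$ we have $D\mathbf 1_t=0$. Also $\beta(\cdot,t-1)=1$, so $\sum_x\beta(x,t-1)Dg(x,t-1)=0$ for every $g$. Therefore
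$$\Omega\mathbf 1_t=e_{z_t}+e_{z'_t}\qquad\text{for every allowed }\beta.\tag{1}$$

**Lemma 5.9.** *For every sufficiently small $\kappa\ne0$ there is an allowed $\beta$ such that $\Omega$ is positive definite, all the entries $\Omega^{-1}(m_{t,i},z_t)$ vanish, and their Jacobian with respect to the variables $\beta(x_t+2i-1,t)$ is invertible.*

*Proof.* Let $h=L^{-1}e_0$, a function on $\mathbb Z_{4000}$. It is linear on each of the two arcs between $0$ and $2000$. It is not constant, because $L\mathbf 1=e_0+e_{2000}$. So $Dh$ is nowhere zero.

The vertices $m_{t,i}$ and $z_t$ lie in different rows, so $\kappa^{-1}\Omega^{-1}(m_{t,i},z_t)$ extends analytically to $\kappa=0$. By the first-order expansion of the inverse, its value there is
$$-\Bigl[L^{-1}\bigl(\beta(\cdot,t)\,Dh\bigr)\Bigr](x_t+2i-1).\tag{2}$$
The Jacobian of (2) in the stated variables is block diagonal, with one block for each $t$. Each block is a principal $4\times4$ submatrix of $-L^{-1}$ times an invertible diagonal matrix. So the Jacobian is invertible.

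It remains to find an allowed $\beta$ at which (2) vanishes. For each $t$, modify the function $L^{-1}Dh$ by setting it equal to $0$ at $x_t+1,x_t+3,x_t+5,x_t+7$, and to a constant $K$ at $x_t,x_t+2,\dots,x_t+8$. Call the result $\psi_t$. For large $K$, the function $L\psi_t$ is nowhere zero on $[x_t-1,x_t+9]$. Elsewhere it equals $Dh$. So $\beta(\cdot,t)=L\psi_t/Dh$ is allowed, and it turns (2) into $-\psi_t(x_t+2i-1)=0$. The implicit function theorem completes the proof. ∎

The next lemma is the source of property (C2).

**Lemma 5.10.** *The following holds for all sufficiently small $\kappa\neq0$ and all allowed $\beta$. Let $t$ be a target row. If $g$ vanishes on the rows $t-1,t,t+1$, and $\Omega g$ vanishes outside $A_t$, then $g=0$.*

*Proof.* Let $t$ be assigned to $(P,\xi)$.

*Step 1: $g$ vanishes on a band of columns.* Choose $x_0\in\{0,2000\}$ so that the columns within distance 200 of $x_0$ miss $A_t$. On those columns $\beta=1$. Write $w=Dg$. For $|x-x_0|<200$, the equation $(\Omega g)(x,y)=0$ reads
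$$w(x-1,y)-w(x,y)+[x=x_0]\,g(x,y)+\kappa\bigl(w(x,y-1)-w(x-1,y+1)\bigr)=0,\tag{3}$$
where $[x=x_0]$ is $1$ if $x=x_0$ and $0$ otherwise.

Let $x_1$ be either $x_0$ or $x_0-121$. None of the columns $x_1+1,\dots,x_1+120$ equals $x_0$. In those columns, (3) determines $w(x-1,y+1)$ from $w(x-1,y)$, $w(x,y)$ and $w(x,y-1)$. Since $w$ vanishes on rows $t-1$ and $t$, induction on $r\le120$ gives $w(x,t+r)=0$ for $x_1\le x\le x_1+120-r$. In particular,
$$w(x_0,y)=w(x_0-121,y)=0\qquad\text{for all }y.\tag{4}$$

Multiply (3) by $g(x,y)$ and sum over all $y$ and over $x_0-120\le x\le x_0$. Summation by parts and (4) give
$$\sum_y\Bigl(g(x_0,y)^2+\sum_{x=x_0-120}^{x_0-1}w(x,y)^2\Bigr)+\kappa\,\mathcal Q(g)=0.$$
Here $\mathcal Q$ is a fixed quadratic form in the values of $g$ on these 121 columns, because (4) removes the terms reaching outside them. The first sum is a positive definite form in the same values. For small $\kappa$, therefore, $g$ vanishes on these columns.

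*Step 2: $g$ vanishes on all columns that miss $P$.* Suppose $g$ vanishes on columns $x-1$ and $x$, and that column $x$ misses $\overline P$. For each $y\neq t+1$, the equation $(\Omega g)(x,y)=0$ is a linear relation between $g(x+1,y)$ and $g(x+1,y-1)$, with both coefficients nonzero. These relations link all the vertices of column $x+1$ in a path. Since $g(x+1,t)=0$, the function vanishes on that column.

The same argument works leftwards. Starting from the band and moving in both directions, we reach every column that misses $P$.

*Step 3: $g$ is supported in $P$.* By Step 2, $\Omega g$ vanishes at the marks $m_{t,i}$, so it is supported in $S(P,\xi)$. Suppose $g$ vanishes on rows $y-1$ and $y$, and that row $y$ misses $\overline P$. The equations in row $y$ link consecutive vertices of row $y+1$ with nonzero coefficients. By Step 2, $g$ has a zero in row $y+1$, so it vanishes on that row.

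The same argument works downwards. Starting from the rows $t-1,t,t+1$, we reach every row that misses $P$.

*Step 4: $g=0$.* Otherwise choose $u$ in the support of $g$ maximizing $\varphi_\xi$. Among $u+\xi$ and its neighbours, only $u$ lies in the support. So $(\Omega g)(u+\xi)\neq0$. This is impossible, because $u+\xi\notin S(P,\xi)$. ∎

**Lemma 5.11.** *$C$ is cancelling.*

*Proof.* Choose $\kappa$ and $\beta$ satisfying Lemmas 5.9 and 5.10.

*(C1).* By (1), the entry of $\Lambda$ at $\{s(u),j_t\}$ is $\mathbf 1_t(u)$. This is $0$ for $u\in A_t$, so the entries of type 1 vanish. It is $1$ for $u=z_t$, which supplies a distinguished pair. Equation (1) also gives
$$\Omega^{-1}(m_{t,i},z_t')=-\Omega^{-1}(m_{t,i},z_t).\tag{5}$$
So the entries of type 2 vanish by Lemma 5.9.

*(C2).* Small variations of the variables in Lemma 5.9 preserve (1) and (5). They therefore leave the entries of type 1 equal to zero, and they prescribe the derivatives of the entries of type 2 arbitrarily. So it suffices to prove surjectivity onto the entries of type 1.

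The derivative of the entry at $\{s(u),j_t\}$ in the direction $\dot\Omega$ is $-e_u^{\mathsf T}\Omega^{-1}\dot\Omega\,\mathbf 1_t$. A linear dependence among these derivatives consists of vectors $c_t$, supported on $A_t$, such that the functions $g_t=\Omega^{-1}c_t$ satisfy
$$\sum_t g_t^{\mathsf T}\dot\Omega\,\mathbf 1_t=0$$
for every $\dot\Omega$ supported on the lattice.

Taking $\dot\Omega$ to be a single diagonal entry in row $t$ shows that $g_t$ vanishes on row $t$. Next take $\dot\Omega$ to be a single edge between row $t$ and row $t\pm1$. The rows $t\pm1$ are not target rows, so $g_t$ vanishes on them too. Lemma 5.10 now gives $g_t=0$, and hence $c_t=0$, for every $t$.

*(C3).* Suppose row $u$ of $\Omega^{-1}W$ is zero. Let $P$ be the patch containing $u$, and fix $\xi\in\Xi$. Then $g=\Omega^{-1}e_u$ vanishes on $S(P,\xi)$. For each $u'\in P$ preceding $u$ we have $(\Omega g)(u')=0$. By $(**)$ and induction, $g(u'+\xi)=0$ for all such $u'$. Applying $(**)$ once more gives $g(u)=0$. But $g(u)$ is a diagonal entry of the positive definite matrix $\Omega^{-1}$, a contradiction. ∎

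*Proof of Theorem 5.4.* By Lemmas 5.8 and 5.11, the gadget $C$ is forcing and cancelling, and it does not depend on $d$. For every sufficiently large $d$, Lemma 5.5 yields the graph $H$ of Section 5.2.1. Lemmas 5.7 and 5.6 give the two assertions. ∎

### 5.3 Forbidden minors with no gaps

**Corollary 5.12.** *Let $d\ge d_0$. The graphs that are Cayley-connected in dimension $d$ form a minor-closed class properly containing the $d$-realizable graphs. In particular, some forbidden minor $H_0$ for $d$-realizability is Cayley-connected. For every edge $f$ of $H_0$ and every $\delta$, the space $\Phi^d_{\{f\}}(H_0-f,\delta)$ is empty or an interval.*

*Proof.* An inherent space of $H-e$ is a projection of an inherent space of $H$, obtained by adding $e$ to $F$. An inherent space of $H/e$ is also such a projection: give $e$ length zero, and give each other edge of $H$ the role and the constraint of its image in $H/e$. Isolated vertices have no effect. So the class is minor-closed, and it contains the $d$-realizable graphs by Fact 5.1.

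Now take $H_0$ minimal among the minors of the graph of Theorem 5.4 that are not $d$-realizable. ∎

### 5.4 Graphs for which connectedness does imply $d$-realizability

**Theorem 5.13.** *Let $d\ge1$, and suppose $H$ has two vertices that are each adjacent to all other vertices. Then $H$ is Cayley-connected in dimension $d$ if and only if it is $d$-realizable.*

*Proof.* One direction is Fact 5.1. For the other, suppose $H$ is not $d$-realizable. Call the two vertices $o$ and $o'$, and let $G=H-o-o'$. As in [9], consider the *Gram data* of a family of vectors indexed by $V(G)$: their squared norms, and their inner products along the edges of $G$.

Some Gram data are not attainable in $\mathbb R^{d-1}$. Otherwise we could flatten any realization of $H$ into $\mathbb R^d$: put $o$ at the origin and $o'$ on the first axis, and replace the components orthogonal to that axis by vectors in $\mathbb R^{d-1}$ with the same data.

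Attain such data in the least possible dimension, and keep only the first $d$ coordinates. Gram data are additive over coordinates. So, by minimality, the resulting vectors $p_i\in\mathbb R^d$ have data that are not attainable in $\mathbb R^{d-1}$.

Prescribe $\delta(oo')=1$, $\delta(oi)=\|p_i\|$ for $i\in V(G)$, and $\delta(ij)=\|p_i-p_j\|$ for $ij\in E(G)$. For a realization $q$ of these constraints in $\mathbb R^d$ with $q(o)=0$, define the heights $\eta_i=\langle q(i),q(o')\rangle$. Then
$$\|q(i)-q(o')\|^2=1+\|p_i\|^2-2\eta_i.$$
The set of attainable height vectors is nonempty. It is closed under negation, since we may negate $q(o')$. It does not contain $0$, by the choice of the $p_i$.

Let $S\neq\emptyset$ be an inclusion-minimal support of a height vector. For $i\notin S$, prescribe also $\delta(o'i)^2=1+\|p_i\|^2$, and let $F=\{o'i:i\in S\}$. Fix $i\in S$. On the resulting inherent space, $\eta_i$ is a continuous function that takes both signs. It never vanishes, by the minimality of $S$. So this space is disconnected. ∎

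## 6 Conclusions and Conjectures

Convexity of all squared inherent spaces characterizes $d$-realizability in every dimension [14]. Connectedness does so for $d\le3$ [13], but in all large dimensions even contractibility does not.

### 6.1 The first dimension in which the conjecture fails

The threshold $d_0$ produced by our proof is very large, and we have not estimated it. The dimensions $4\le d<d_0$ remain open. A smaller gadget would help, but reaching small $d$ will probably require a replacement for Lemma 5.5.

### 6.2 How far apart are the two classes?

Our examples are $(d+1)$-realizable by Fact 5.1, applied to the bag $T$ together with one bag for each gadget. We know of no example with a larger discrepancy.

**Conjecture 6.1.** *A graph that is Cayley-connected in dimension $d$ is $(d+1)$-realizable.*

### 6.3 How many Cayley parameters detect a forbidden minor?

By Corollary 5.12, convexity of all one-parameter inherent spaces does not imply $d$-realizability. Two parameters may suffice.

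**Conjecture 6.2.** *Every forbidden minor for $d$-realizability has a non-convex squared inherent space on at most two parameters.*
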